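\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\un}{\bm{1}}
\newcommand{\proj}{\mathbf{\Pi}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Short Proofs for Principal Component Analysis\\ of Multivariate Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drees and Sabourin studied Principal Component Analysis (PCA) of the $k$ largest among $n$ heavy-tailed observations, after re-scaling. They proved that the method is consistent and established a finite sample bound on the reconstruction error, uniformly over all subspaces of a given dimension. We give short proofs of both results.

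The finite sample bound follows from a coupling. If sampling is continued beyond time $n$, the first $k$ exceedances of the true $(1-k/n)$-quantile of the norm form an i.i.d.\ sample. It differs from the $k$ largest observations in at most $|N-k|$ points, where $N$ is binomial with mean $k$. The argument for ordinary PCA then applies with sample size $k$. No concentration inequality for suprema over rare events is needed, and the constants improve. Consistency, for unbounded re-scalings and with ties allowed, is reduced to one scalar law of large numbers.

\medskip
\noindent{\bf MSC primary} 62G32; {\bf secondary} 62H25, 60E15.
\end{abstract}

\section{Introduction}

The large values of a random vector $X$ in $\R^d$ often lie close to a linear subspace of small dimension. \citet{DS} estimate this subspace by applying PCA to re-scaled versions of the $k$ observations with largest norm. Their main results are the consistency of the estimator (their Theorem~2.10) and a uniform risk bound for finite samples (their Theorem~3.4). All such numbers refer to the arXiv version of that paper. The purpose of this note is to prove both results by simpler means.

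\subsection{Regular variation}

Let $\|\cdot\|$ be the Euclidean norm and $\pi_t:=\PP\{\|X\|>t\}$. We write $P_t$ for the law of $X$ given $\|X\|>t$ and $\E_t$ for the corresponding expectation. Regular variation of $X$ with index $\alpha>0$ means that, as $t\to\infty$,
\begin{equation}\label{eq:rv}
 \pi_{\lambda t}/\pi_t\to\lambda^{-\alpha}\quad\text{for all }\lambda>0,
 \qquad P_t(t\,\cdot\,)\to P_\infty\quad\text{weakly},
\end{equation}
for some probability measure $P_\infty$; see \citet{Resnick}. Then $P_\infty\{\|x\|>r\}=r^{-\alpha}$ for $r\ge1$. This assumption is used in Section~\ref{sec:cons} only.

\subsection{Guarantees for PCA of extremes, a brief overview}

For an i.i.d.\ sample of bounded vectors, uniform bounds on the reconstruction error follow from the bounded differences inequality and the Cauchy--Schwarz inequality for matrices \citep{ST,BBZ}. For extremes there are two obstacles. The threshold is random, and all $n$ observations enter the bounded differences inequality although only $k$ of them are retained.

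\citet{DS} first pass to a deterministic threshold. They then apply a Bernstein type inequality for functions of independent variables \citep[Theorem~3.8]{McD}, for which the increments and conditional variances of a martingale must be estimated. The survey by \citet{CSW} reports their results. For angles in a Hilbert space, \citet{CHS} bound the Hilbert--Schmidt error of the empirical second moment operator and deduce convergence of its eigenspaces. Converting such a bound into a risk bound multiplies the deviation terms by a dimensional factor, which is absent in \eqref{eq:DS} below.

Another approach is conditioning. Given their number, the exceedances of a fixed threshold are i.i.d.; see \citet{LSS} for a systematic use of this fact. The random sample size must then be integrated out. In Remark~3.8 of \citet{DS} this costs an extra factor in the leading term, and the binomial fluctuation is paid for twice. \citet{Drees} conditions on the random threshold instead, and controls the resulting random law by a bias condition.

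\subsection{Reduction to ordinary PCA}

We remove both obstacles in one step, by comparing the $k$ \emph{largest} observations with the \emph{first} $k$ exceedances of the true quantile in an infinite sequence of observations (Lemma~\ref{lem:coupling}). The second sample has a fixed size and a fixed law, so nothing has to be conditioned on or renormalized.

We have not found this comparison in the literature, but its ingredients are familiar. The second sample is produced by rejection sampling, and \citet{DS} already use that the exceedances over two thresholds are nested. A different coupling, between univariate exceedances and a sample from the limit law, is due to \citet{BDV}.

The consistency proof combines standard devices. Like \citet{CHS}, we work with second moment matrices. The random threshold is enclosed between two deterministic ones, as is customary for the Hill estimator \citep[Chapter~4]{Resnick}.

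\subsection{Notation and risk minimization setting}

Let $X_1,\dots,X_n$ be independent copies of $X$ and let $1\le k<n$. Put $t_{n,k}:=\inf\{t:\pi_t\le k/n\}$, and let $\hat t_{n,k}$ be the $(k+1)$th largest of the norms $\|X_i\|$. Given a measurable scaling function $\omega\ge0$, set $\theta(x):=\omega(x)x$, $\Theta:=\theta(X)$ and
\[
 \Sigma_t:=P_t(\theta\theta^\top),\qquad
 \Sigma_{n,k}:=\frac1k\sum_{i=1}^n\theta(X_i)\theta(X_i)^\top\un\{\|X_i\|>\hat t_{n,k}\}.
\]
Here $Qf$ stands for $\int f\,dQ$, and $t=\infty$ is allowed. Matrices carry the inner product $\langle A,B\rangle_{HS}:=\tr(AB^\top)$.

For a subspace $V$, the orthogonal projections onto $V$ and $V^\perp$ are $\proj_V$ and $\proj_V^\perp$. The reconstruction error at $x$ is
\[
 f_V(x):=\|\proj_V^\perp\theta(x)\|^2=\langle\proj_V^\perp,\theta(x)\theta(x)^\top\rangle_{HS}.
\]
Averaging it gives the true and the empirical risk,
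\begin{equation}\label{eq:risks}
 R_t(V):=\langle\proj_V^\perp,\Sigma_t\rangle_{HS},\qquad
 R_{n,k}(V):=\langle\proj_V^\perp,\Sigma_{n,k}\rangle_{HS}.
\end{equation}
Fix $1\le p<d$ and let $\VV_p$ be the set of $p$-dimensional subspaces. The distance $\rho(V,W)$ is the operator norm of $\proj_V-\proj_W$. By $V_t^*$ and $\hat V_n$ we denote arbitrary minimizers of $R_t$ and $R_{n,k}$ in $\VV_p$.

The risk bound of Drees and Sabourin concerns
\[
 D_{n,k}:=\sup_{V\in\VV_p}|R_{n,k}(V)-R_{t_{n,k}}(V)|.
\]
It states that if $\|\theta\|\le1$ and the distribution of $\|X\|$ is continuous in the tail, then for all $u,v>0$
\begin{multline}\label{eq:DS}
 \PP\Big\{D_{n,k}\ge\Big[\frac{p\wedge(d-p)}{k}S_{t_{n,k}}\Big]^{1/2}+u+v\Big\}\\
 \le2\exp\Big(-\frac{ku^2}{2(1+k/n+u/3)}\Big)+2\exp\Big(-\frac{kv^2}{2(1+v/3)}\Big),
\end{multline}
where $S_t:=\E_t\|\Theta\|^4-\pi_t\tr(\Sigma_t^2)$. Their bounds at confidence level $1-\delta$ come from choosing $u$ and $v$ so that both exponentials equal $\delta/4$.

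\subsection{Outline}

Section~\ref{sec:cons} treats consistency. Section~\ref{sec:bounds}, which can be read on its own, proves a sharper form of \eqref{eq:DS}. The Appendix recovers the data-dependent variant for a fixed threshold. No result of \citet{DS} is used in the proofs.

\section{Consistency of risk minimizers}\label{sec:cons}

In this section we assume \eqref{eq:rv}, and $k=k(n)$ satisfies $k\to\infty$ and $k/n\to0$. The law of $\|X\|$ may have atoms. The scaling function is required to satisfy, for some $\beta\in(1-\alpha/2,1]$,
\begin{equation}\label{eq:omega}
 \begin{gathered}
 \omega(\lambda x)=\lambda^{-\beta}\omega(x)\quad(\lambda>0,\ x\ne0),\qquad \sup_{\|x\|=1}\omega(x)<\infty,\\
 \omega\text{ is continuous $P_\infty$-almost everywhere.}
 \end{gathered}
\end{equation}
The last condition is tacit in \citet{DS}, where it is needed to deduce Corollary~2.3 from Lemma~2.2. Without it consistency can fail; see Remark~\ref{rem:cont}.

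Write $t_n:=t_{n,k}$, so that $t_n\to\infty$. For every $\lambda\in(0,1)$ we have $\pi_{t_n}\le k/n<\pi_{\lambda t_n}$. By \eqref{eq:rv}, this gives $n\pi_{t_n}/k\to1$, and hence
\begin{equation}\label{eq:count}
 n\pi_{\lambda t_n}/k\to\lambda^{-\alpha}\qquad\text{for all }\lambda>0.
\end{equation}

\begin{lemma}\label{lem:lln}
Let $f$ be a measurable, $P_\infty$-a.e.\ continuous function on $\R^d\setminus\{0\}$. Assume that $f$ is homogeneous of degree $\gamma\in[0,\alpha)$ and that $0\le f(x)\le c\|x\|^\gamma$. Then $t^{-\gamma}P_tf\to P_\infty f<\infty$ as $t\to\infty$, and
\[
 \frac{t_n^{-\gamma}}k\sum_{i=1}^nf(X_i)\un\{\|X_i\|>\hat t_{n,k}\}\to P_\infty f\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix $a\in(\gamma,\alpha)$ and choose $t_0$ such that $\pi_{2t}\le2^{-a}\pi_t$ for all $t\ge t_0$. Write $f=g_m+h_m$ with $g_m:=f\wedge(c2^{\gamma m})$. Since $h_m(x)=0$ for $\|x\|\le2^m$, summing over dyadic shells yields
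\[
 \E_th_m(X/t)\le c\sum_{j\ge m}2^{\gamma(j+1)-aj}=:\eps_m\qquad(t\ge t_0),
\]
and likewise $P_\infty h_m\le\eps_m$. By weak convergence, $\E_tg_m(X/t)\to P_\infty g_m$. As $\eps_m\to0$, the first claim follows.

For $\lambda>0$ and $s:=\lambda t_n$, let
\[
 G_n(\lambda):=\frac{t_n^{-\gamma}}k\sum_{i=1}^nf(X_i)\un\{\|X_i\|>s\}
 =\frac{\lambda^\gamma}k\sum_{i=1}^n(g_m+h_m)(X_i/s)\un\{\|X_i\|>s\}.
\]
By \eqref{eq:count}, the contribution of $g_m$ has a mean tending to $\lambda^{\gamma-\alpha}P_\infty g_m$ and variance $O(n\pi_s/k^2)=O(1/k)$. The contribution of $h_m$ is nonnegative, with mean at most $(\lambda^{\gamma-\alpha}+o(1))\eps_m$. Letting $n\to\infty$ and then $m\to\infty$, we get
\begin{equation}\label{eq:G}
 G_n(\lambda)\to\lambda^{\gamma-\alpha}P_\infty f\quad\text{in probability.}
\end{equation}

Now let $\lambda>1$. The case $f=1$, $\gamma=0$ of \eqref{eq:G} shows that, with probability tending to one, fewer than $k$ norms exceed $\lambda t_n$ and more than $k$ exceed $t_n/\lambda$. On this event $t_n/\lambda<\hat t_{n,k}\le\lambda t_n$, so the statistic in the second claim lies between $G_n(\lambda)$ and $G_n(1/\lambda)$. Apply \eqref{eq:G} and let $\lambda\downarrow1$.
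\end{proof}

The next theorem contains Theorem~2.5, Proposition~2.8 and Theorem~2.10 of \citet{DS}.

\begin{theorem}\label{th:cons}
Assume \eqref{eq:omega} and put $\gamma:=2(1-\beta)$. Then, with suprema over all subspaces of $\R^d$,
\[
 \sup_V|t^{-\gamma}R_t(V)-R_\infty(V)|\to0,\qquad
 \sup_V|t_n^{-\gamma}R_{n,k}(V)-R_\infty(V)|\to0,
\]
the latter in probability. If $R_\infty$ has a unique minimizer $V_\infty^*$ in $\VV_p$, then $\rho(V_t^*,V_\infty^*)\to0$, and $\rho(\hat V_n,V_\infty^*)\to0$ in probability.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lln} to the functions $f=(\theta^i\pm\theta^j)^2$, where $\theta^i$ is the $i$th coordinate of $\theta$. Taking differences gives $t^{-\gamma}\Sigma_t\to\Sigma_\infty$, and $t_n^{-\gamma}\Sigma_{n,k}\to\Sigma_\infty$ in probability. Uniform convergence of the risks follows from \eqref{eq:risks} and $\|\proj_V^\perp\|_{HS}\le\sqrt d$.

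The matrices $\proj_V$, $V\in\VV_p$, form the closed bounded set $\{A:A=A^\top=A^2,\ \tr A=p\}$, on which $R_\infty$ is continuous. So for each $\eps>0$ there is $\eta>0$ such that $R_\infty(V)<R_\infty(V_\infty^*)+2\eta$ implies $\rho(V,V_\infty^*)<\eps$. The first of these inequalities holds for every minimizer $V$ of a function at uniform distance less than $\eta$ from $R_\infty$. This proves the remaining claims.
\end{proof}

\begin{remark}
A unit vector $x\in V$ has squared distance $2(1-\|\proj_Wx\|)\le2(1-\|\proj_Wx\|^2)\le2\rho(V,W)^2$ from the unit sphere of $W$. Thus the unit spheres of the minimizers converge in Hausdorff distance. If $\omega>0$, then $R_\infty(V)=0$ exactly when $P_\infty(V)=1$. Hence, if the support of $P_\infty$ spans a space of dimension $p$, that space is the unique minimizer.
\end{remark}

\begin{remark}\label{rem:cont}
To see that continuity cannot be dropped from \eqref{eq:omega}, let $d=2$, $p=1$ and $\PP\{Y>y\}=y^{-\alpha}$ for $y\ge1$. By a choice independent of $Y$, put $X=Ye_1$ with probability $1/3$, and $X=Y(\sin(1/Y),\cos(1/Y))^\top$ otherwise. For $\omega(x)=1/\|x\|$ we have $\Sigma_\infty=\operatorname{diag}(1/3,2/3)$, so $\hat V_n\to\Span(e_2)$ in probability. Now halve $\omega$ on the ray through $e_2$. No observation lies on this ray, so $\hat V_n$ is unchanged. But $\Sigma_\infty$ becomes $\operatorname{diag}(1/3,1/6)$, and $V_\infty^*=\Span(e_1)$.
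\end{remark}

\section{Uniform risk bounds}\label{sec:bounds}

We now fix $n$ and $k$ and write $t:=t_{n,k}$. As in \eqref{eq:DS}, we assume
\begin{equation}\label{eq:bounded}
 \|\theta(x)\|\le1\ \text{ for all }x,\qquad \PP\{\|X\|=s\}=0\ \text{ for all }s\ge t.
\end{equation}
Then $0\le f_V\le1$ and $\pi_t=k/n$. The number $N$ of indices $i\le n$ with $\|X_i\|>t$ is binomial with mean $k$.

Two textbook inequalities will be used \citep[Theorems~2.3 and~3.1]{McD}. The first is the binomial tail bound
\begin{equation}\label{eq:binom}
 \PP\{|N-k|\ge kv\}\le2\exp\Big(-\frac{kv^2}{2(1+v/3)}\Big),\qquad v>0.
\end{equation}
The second is the bounded differences inequality. If $\varphi$ is a measurable function of $k$ independent variables, and changing one of them changes $\varphi$ by at most $1/k$, then
\begin{equation}\label{eq:bd}
 \PP\{\varphi\ge\E\varphi+u\}\le\exp(-2ku^2),\qquad u>0.
\end{equation}

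Extend the sample to an infinite i.i.d.\ sequence $(X_i)_{i\ge1}$, and let $Z_1,\dots,Z_k$ be its first $k$ terms with norm greater than $t$.

\begin{lemma}\label{lem:coupling}
The vectors $Z_1,\dots,Z_k$ are i.i.d.\ with law $P_t$. Almost surely, for all $f:\R^d\to[0,1]$,
\[
 \Big|\sum_{i=1}^nf(X_i)\un\{\|X_i\|>\hat t_{n,k}\}-\sum_{j=1}^kf(Z_j)\Big|\le|N-k|.
\]
\end{lemma}

\begin{proof}
Summing over the waiting times between exceedances gives, for Borel sets $B_j$,
\[
 \PP\{Z_j\in B_j\text{ for all }j\}=\prod_{j=1}^k\sum_{m\ge0}(1-\pi_t)^m\pi_tP_t(B_j)=\prod_{j=1}^kP_t(B_j).
\]
Let $J$ be the set of positions of the $Z_j$ in the sequence, and put
\[
 I:=\{i\le n:\|X_i\|>\hat t_{n,k}\},\qquad K:=\{i\le n:\|X_i\|>t\}.
\]
Thus $|I|\le k=|J|$ and $|K|=N$.
\begin{itemize}
\item If $N\le k$, then $\hat t_{n,k}\le t$ and $K\subset I\cap J$.
\item If $N>k$, then $\hat t_{n,k}>t$ and $I\cup J\subset K$. Moreover $|I|=k$, because almost surely there are no ties above $t$.
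\end{itemize}
In both cases, each of $I\setminus J$ and $J\setminus I$ has at most $|N-k|$ elements. The difference to be bounded equals $\sum_{i\in I\setminus J}f(X_i)-\sum_{i\in J\setminus I}f(X_i)$, and both of these sums lie in $[0,|N-k|]$.
\end{proof}

What remains is ordinary PCA of $\theta(Z_1),\dots,\theta(Z_k)$. The next lemma follows the argument of \citet{BBZ}, except that we center the projection matrix. A single estimate then covers both $p$ and $d-p$. Let
\[
 \kappa:=\frac{p(d-p)}d,\qquad S_t^*:=\E_t\|\Theta\|^4-\tr(\Sigma_t^2).
\]

\begin{lemma}\label{lem:iid}
For all $u>0$,
\[
 \PP\Big\{\sup_{V\in\VV_p}\Big|\frac1k\sum_{j=1}^kf_V(Z_j)-R_t(V)\Big|\ge\Big[\frac{\kappa S_t^*}k\Big]^{1/2}+u\Big\}\le2\exp(-2ku^2).
\]
\end{lemma}

\begin{proof}
The matrix $\Delta:=k^{-1}\sum_j\theta(Z_j)\theta(Z_j)^\top-\Sigma_t$ is an average of $k$ centered i.i.d.\ terms, so $\E\tr\Delta=0$ and $\E\|\Delta\|_{HS}^2=S_t^*/k$. The supremum in question equals $\max(\varphi^+,\varphi^-)$, where $\varphi^\pm:=\sup_{V\in\VV_p}\pm\langle\proj_V^\perp,\Delta\rangle_{HS}$.

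For $c:=(d-p)/d$ we have $\|\proj_V^\perp-c\,\mathrm{Id}\|_{HS}^2=(d-p)(1-c)^2+pc^2=\kappa$. By the Cauchy--Schwarz inequality,
\[
 \varphi^\pm\le\sqrt\kappa\,\|\Delta\|_{HS}\pm c\tr\Delta,
 \qquad\text{hence}\qquad \E\varphi^\pm\le[\kappa S_t^*/k]^{1/2}.
\]
Since $0\le f_V\le1$, changing one $Z_j$ changes $\varphi^\pm$ by at most $1/k$. Apply \eqref{eq:bd} to $\varphi^+$ and to $\varphi^-$.
\end{proof}

\begin{theorem}\label{th:main}
Under \eqref{eq:bounded}, for all $u,v>0$,
\begin{equation}\label{eq:main}
 \PP\Big\{D_{n,k}\ge\Big[\frac{\kappa S_t^*}k\Big]^{1/2}+u+v\Big\}
 \le2\exp(-2ku^2)+2\exp\Big(-\frac{kv^2}{2(1+v/3)}\Big).
\end{equation}
In particular, \eqref{eq:DS} holds. Moreover, for $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:delta}
 D_{n,k}\le\Big[\frac{\kappa S_t^*}k\Big]^{1/2}+\Big[\frac{9\log(4/\delta)}{2k}\Big]^{1/2}+\frac{2\log(4/\delta)}{3k}.
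\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:coupling}, applied to the functions $f_V$, gives
\[
 D_{n,k}\le\sup_{V\in\VV_p}\Big|\frac1k\sum_{j=1}^kf_V(Z_j)-R_t(V)\Big|+\frac{|N-k|}k.
\]
Now \eqref{eq:main} follows from Lemma~\ref{lem:iid}, \eqref{eq:binom} and a union bound. It implies \eqref{eq:DS} because
\[
 \kappa\le p\wedge(d-p),\qquad S_t^*\le S_t,\qquad 2\ge\frac1{2(1+k/n+u/3)}.
\]
For \eqref{eq:delta}, let $r:=\log(4/\delta)/k$, $u:=(r/2)^{1/2}$ and $v:=r/3+(r^2/9+2r)^{1/2}$. Both exponentials in \eqref{eq:main} then equal $\delta/4$, and $u+v\le(9r/2)^{1/2}+2r/3$.
\end{proof}

Since $R_{n,k}(\hat V_n)\le R_{n,k}(V_t^*)$, the excess risk $R_t(\hat V_n)-R_t(V_t^*)$ is at most $2D_{n,k}$, so the theorem bounds it too.

\begin{remark}
In the counterpart of \eqref{eq:delta} in \citet{DS}, the constants $9/2$ and $2/3$ are $8(1+k/n)$ and $4/3$. Inequality \eqref{eq:main} also implies the bound obtained by conditioning in their Remark~3.8. That bound has $(1+v)(p\wedge(d-p))$ in place of $\kappa$, the deviation $u+2v$ in place of $u+v$, and the exponent $2ku^2/(1+v)$ in place of $2ku^2$.
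\end{remark}

\begin{remark}
Lemma~\ref{lem:coupling} is not specific to PCA. Any uniform deviation bound for a class of $[0,1]$-valued functions and $k$ i.i.d.\ draws from $P_t$ carries over to the $k$ largest observations, at the additive cost $|N-k|/k$.
\end{remark}

\section{Appendix: The data-dependent bound}

For completeness we derive Theorem~3.6 of \citet{DS}. The idea of estimating $S_t^*$ by a U-statistic is that of \citet{BBZ}.

Assume $\|\theta\|\le1$, let $t$ be any threshold with $\pi_t>0$, and condition on there being exactly $\ell\ge2$ exceedances among $X_1,\dots,X_n$. In order of appearance, these are i.i.d.\ vectors $Z_1,\dots,Z_\ell$ with law $P_t$. Hence Lemma~\ref{lem:iid}, whose proof uses nothing else about the $Z_j$, holds with $\ell$ in place of $k$. Put $M_j:=\theta(Z_j)\theta(Z_j)^\top$ and
\begin{align*}
 \tilde S_t&:=\frac1\ell\sum_{j=1}^\ell\|M_j\|_{HS}^2-\Big\|\frac1\ell\sum_{j=1}^\ell M_j\Big\|_{HS}^2,\\
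 U&:=\frac{\ell\,\tilde S_t}{\ell-1}=\frac1{\ell(\ell-1)}\sum_{i\ne j}\frac12\|M_i-M_j\|_{HS}^2.
\end{align*}
Each term of the last sum has mean $S_t^*$. It lies in $[0,1]$, because $\|M_j\|_{HS}\le1$ and $\langle M_i,M_j\rangle_{HS}\ge0$. So changing one $Z_j$ changes $-U/2$ by at most $1/\ell$, and by \eqref{eq:bd} the event $\{S_t^*\ge U+v\}$ has conditional probability at most $\exp(-\ell v^2/2)$. Together with Lemma~\ref{lem:iid}, this shows that for $u,v>0$ the event
\[
 \sup_{V\in\VV_p}\Big|\frac1\ell\sum_{j=1}^\ell f_V(Z_j)-R_t(V)\Big|
 \ge\Big[\kappa\Big(\frac{\tilde S_t}{\ell-1}+\frac v\ell\Big)\Big]^{1/2}+u
\]
has conditional probability at most $2\exp(-2\ell u^2)+\exp(-\ell v^2/2)$. Their statement follows on replacing $\kappa$ by $p\wedge(d-p)$, and $\ell$ by $\lfloor\ell/2\rfloor$ in the last exponent.

\end{document}
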